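# Complete equational calculi for open games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedges asked whether a useful equivalence of open games can be axiomatised in the language of teleological diagrams. We show that it can. Call two open games equivalent if exchanging them inside a larger game never affects the existence of a pure Nash equilibrium. For games on bit strings, twelve equations added to the axioms for lenses are sound and complete for this equivalence. For arbitrary sets and real payoffs, eleven equation schemas are. In both cases every open game is equivalent to a diagram. The original equivalence of open games, isomorphism of best responses, has no finite axiomatisation by open games, but we give a finite complete calculus for it with four auxiliary symbols. For mixed equilibria we prove that no finite axiomatisation exists.

## 1. Introduction

Open games [9] are built as string diagrams from functions, counits and decisions. Hedges [10] proved that diagrams related by deformation denote the same game. He observed that the converse fails, and left open whether "a useful theory of equivalences of open games could be axiomatised using only the 2-dimensional language of teleological categories". In [11] he records the resulting complaint that "no information about the equilibria of a game can be understood from its string diagram".

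### Previous results

Riley [13] showed that optics, and in particular lenses, arise by freely adding counits. This gives completeness for diagrams with no players. Morphisms [11] and bisimulations [3] compare open games semantically, without axiomatising them.

Thompson [16], Elmes and Reny [8], and Battigalli, Leonetti and Maccheroni [2] give complete sets of transformations of whole game trees, for versions of "same reduced normal form". Abadi and Plotkin [1] prove full abstraction and completeness results for a language with a single optimiser. I know of no previous completeness theorem for open games with players.

### New results

We use two languages, defined in §2.

- The *general language* is that of [9, 10]. It has all functions, counits and utility-maximising decisions.
- The *Boolean language* has finitely many generators: logic gates, their mirror images, one counit, and one player who chooses a bit and receives payoff 0 or 1.

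An *environment* is a composite $T[-]=G_2\circ(-\otimes \mathrm{id})\circ G_1$. Write $G\approx H$ if, for every closed environment, $T[G]$ has a pure Nash equilibrium exactly when $T[H]$ does. This is the coarsest congruence that respects the existence of equilibria. We will see that it also preserves the set of equilibrium outcomes.

**Theorem 1.** Two Boolean diagrams satisfy $G\approx H$ if and only if $G=H$ is derivable from the finitely many lens axioms and the twelve equations of §3. Every open game between Boolean objects is $\approx$-equivalent to a Boolean diagram.

**Theorem 2.** Two diagrams of the general language satisfy $G\approx H$ if and only if $G=H$ is derivable from the lens axioms and the eleven schemas of §5. Every open game is $\approx$-equivalent to a diagram with at most four decisions.

These theorems present the teleological category of open games modulo $\approx$ by generators and equations. Hedges' example of a missing equation, invariance under strictly increasing changes of utility, becomes derivable. Games can also be solved inside the calculus: a diagram $I\to(Z,1)$ that has an equilibrium is derivably equal to a free choice among its equilibrium outcomes.

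Next let $\cong$ be isomorphism of open games, which is equality in the category **Game** of [9, 10].

**Theorem 3.**

- **(a)** No class of $\cong$-valid equations in the general language, with a bounded number of decisions per equation, derives all isomorphisms between Boolean diagrams.
- **(b)** No finite set of $\cong$-valid equations, together with the lens axioms, does so either, even if arbitrary open games are allowed as extra generators.
- **(c)** There is a finite calculus with four auxiliary symbols in which two Boolean diagrams are derivably equal if and only if they are isomorphic. A schematic version does the same for general diagrams whose decisions have finite action sets.

Finally let $\approx_{\rm mix}$ mean having the same mixed-equilibrium outcome distributions in every environment (§7).

**Theorem 4.** No finite set of $\approx_{\rm mix}$-valid equations, together with the lens axioms, derives all $\approx_{\rm mix}$-valid equations between Boolean diagrams. This holds even if chance moves and arbitrary finite decisions are allowed as extra generators.

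As usual for open games, each decision is a separate player. Refinements such as subgame perfection are not treated.

## 2. Diagrams and behaviours

### Open games

Sets labelling wires are nonempty. We write $2=\{0,1\}$ and identify truth values with bits.

A *lens* $\ell:(X,S)\to(Y,R)$ is a pair of functions $f:X\to Y$ and $g:X\times R\to S$. Composition is
$$(f',g')\circ(f,g)=\big(f'f,\ (x,q)\mapsto g(x,g'(fx,q))\big).$$
The tensor is componentwise, with unit $I=(1,1)$. We write $\ell x=f(x)$. For $k:Y\to R$ we write $k\ell$ for the function $x\mapsto g(x,k(fx))$.

An *open game* $G:(X,S)\to(Y,R)$ consists of a set $\Sigma$ of profiles, a lens $G_\sigma$ for each profile, and a best-response relation $B(x,k)\subseteq\Sigma^2$ for each *context* $(x,k)\in X\times R^Y$. An *equilibrium* is a profile with $(\sigma,\sigma)\in B(x,k)$. An *isomorphism* is a bijection of profiles preserving the lenses and the relations. A game is *closed* if it has type $I\to I$.

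In a composite, profile sets multiply and lenses compose or tensor. The best responses to $(\sigma,\tau)$ are the pairs of best responses to $\sigma$ and $\tau$ in the following contexts [9].

- In $H\circ G$, the context of $G$ is $(x,kH_\tau)$ and that of $H$ is $(G_\sigma x,k)$.
- In $G\otimes H$, the context of $G$ is $(x_1,\ y\mapsto \mathrm{pr}_1k(y,H_\tau x_2))$, and symmetrically for $H$.

A lens is a game with one profile, which is always an equilibrium. The *decision* $D_{X,Y}:(X,1)\to(Y,\mathbb R)$ has $\Sigma=Y^X$ and plays $\sigma(x)$. Its best responses are the $\sigma'$ with $\sigma'(x)\in\arg\max k$. We write $\delta:I\to(2,2)$ for $D_{1,2}$ with payoffs restricted to $\{0,1\}$.

### The two languages

Diagrams are taken modulo the laws of symmetric monoidal categories. A derivation is a finite sequence of steps, each replacing one side of an axiom by the other inside a diagram.

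The general language has all functions $f:(X,1)\to(Y,1)$, their mirror images $f^*:(1,Y)\to(1,X)$, the counits $\varepsilon_X:(X,X)\to I$, and the decisions. Its *lens axioms* are the true equations between composites of functions, their mirror images, and the counit laws of [10]. The main counit law is
$$\varepsilon_Y\circ(f\otimes\mathrm{id})=\varepsilon_X\circ(\mathrm{id}\otimes f^*).$$

The Boolean language has wires $(2,1)$ and $(1,2)$, so its objects are the *Boolean objects* $(2^i,2^j)$. Its generators are the gates copy, discard, $0$, $1$, $\oplus$, $\wedge$, their mirror images, $\varepsilon_2$ and $\delta$.

Boolean circuits have a finite complete axiomatisation [12]: copy and discard form a cocommutative comonoid, the gates are comonoid maps, and the Boolean ring laws hold. The Boolean lens axioms are these equations, their mirror images, and the counit law for each gate.

**Lemma 5** (cf. [13]). In either language, every lens is denoted by a diagram without decisions, unique modulo the lens axioms.

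*Proof.* Forward and backward gates meet only at counits. Moving the counits to the right puts a diagram in the form $(\varepsilon_M\otimes\mathrm{id})\circ(p\otimes q^*)$, up to symmetries, where $p=(p_0,f):X\to M\times Y$ and $q:M\times R\to S$. Write $p=(p_0\times\mathrm{id})\circ(\mathrm{id},f)$ and slide $p_0$ around the counit. Now $M=X$, $p=(\mathrm{id},f)$ and $q=g$, where $(f,g)$ is the lens denoted. Every lens has such a diagram. ∎

### Behaviours

Let $\Omega$ be the set of triples $(x,k,\ell)$, where $(x,k)$ is a context and $\ell$ is a lens of the given type. The *behaviour* of $G$ is
$$[\![G]\!]=\{(x,k,G_\sigma):\sigma\text{ is an equilibrium in }(x,k)\}\subseteq\Omega.$$
For games out of $I$, these are the selection relations of [5].

In a composite, the context of each component depends on the other's profile only through its lens. Hence the behaviour of a composite is determined by the behaviours of its parts. For example,
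$$[\![H\circ G]\!]=\{(x,k,m\circ\ell):(x,km,\ell)\in[\![G]\!],\ (\ell x,k,m)\in[\![H]\!]\}.$$

Two small diagrams will be used throughout.

**Choice.** The diagram $\nu_A:I\to(A,1)$ is $D_{1,A}$ with constant payoff. It can play any element of $A$ in equilibrium.

**Audit.** For a set $J$, let $J_+=J\sqcup\{0\}$. The diagram $\pi_J:I\to(J_+,2)$ has three players, who simultaneously choose $d\in J_+$ and $a,b\in2$. It outputs $d$ and receives a bit $r$. The respective payoffs are
$$(d\ne0)\wedge\neg r,\qquad (d\neq0)\wedge(a=b),\qquad (d\ne0)\wedge(a\ne b).$$
If $d\neq0$, the last two players are playing matching pennies, so there is no equilibrium. Thus $\pi_J$ always plays $0$ in equilibrium, and it has an equilibrium exactly when $k(j)=1$ for all $j\in J$.

The cases $\nu=\nu_2$ and $\pi=\pi_{\{1\}}$ are Boolean diagrams.

**Proposition 6 (full abstraction).** $G\approx H$ if and only if $[\![G]\!]=[\![H]\!]$.

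*Proof.* A closed game has an equilibrium exactly when its behaviour is nonempty. Since behaviours compose, equal behaviours imply $\approx$.

Conversely, fix $(x_0,k_0,(f,g))\in\Omega$. Build a closed environment from lenses and one audit $\pi_{X\times R}$ with output $d$.

- If $d=0$, give the hole the input $x_0$, and answer its output $y$ with $k_0(y)$. Return $1$ to the audit.
- If $d=(x,r)$, give the hole the input $x$ and the answer $r$. If its forward and backward outputs are $y$ and $s$, return to the audit the bit $(y=f(x))\wedge(s=g(x,r))$.

With $G$ in the hole, this game has an equilibrium exactly when $(x_0,k_0,(f,g))\in[\![G]\!]$. ∎

## 3. The twelve equations

### Notation

The *expression*
$$\nu c\ \ \pi(d_1\leftarrow t_1)\cdots\pi(d_n\leftarrow t_n).\ \langle y\mid s\rangle$$
denotes the diagram $L\circ(\nu^{\otimes m}\otimes\pi^{\otimes n}\otimes\mathrm{id}_{(X,S)}):(X,S)\to(Y,R)$. Here $c\in2^m$ and $d\in2^n$ name the outputs of the choices and audits. The letters $x$ and $r$ name the forward and backward inputs of the diagram.

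The lens $L$ outputs $y(x,c,d)$. It returns $t_i(x,c,d,r)$ to the $i$th audit and $s(x,c,d,r)$ to the left boundary. The order of the binders is immaterial, and we omit trivial outputs. By Lemma 5, any diagram built from lenses, $\nu$ and $\pi$ can be written as an expression.

Let $e_i$ be the $i$th unit vector. Let $\ell_c$ be the lens given by $y$ and $s$ when $c$ is fixed and $d=0$. By the definition of composition, the behaviour of the expression is
$$\{(x,k,\ell_c):\ t_i\big(x,c,e_i,k(y(x,c,e_i))\big)=1\text{ for all }i\}.\tag{1}$$

### Axioms

All variables are bits. The term $\mathrm{if}(x,a,b)$ means $a$ when $x=1$ and $b$ otherwise.

$$\begin{array}{ll}
\text{C1}&\nu a.\langle\rangle=\langle\rangle\\
\text{C2}&\nu a.\langle\neg a\rangle=\nu a.\langle a\rangle\\
\text{C3}&\nu abc.\langle a,b,c\oplus(a\wedge b)\rangle=\nu abc.\langle a,b,c\rangle\\
\text{C4}&\nu ab.\langle a\wedge b\rangle=\nu a.\langle a\rangle\\[4pt]
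\text{A1}&\pi(d\leftarrow r)\,\pi(e\leftarrow r').\langle d,e\rangle=\pi(d\leftarrow r)\,\pi(e\leftarrow r').\langle d,e\wedge\neg d\rangle\\
\text{A2}&\pi(d\leftarrow r).\langle d\mid d\rangle=\pi(d\leftarrow r).\langle d\mid0\rangle\\
\text{A3}&\pi(d\leftarrow r).\langle d\rangle=\pi(d\leftarrow r\wedge d).\langle d\rangle\\
\text{A4}&\pi(d\leftarrow r)\,\pi(e\leftarrow r').\langle d\vee e\rangle=\pi(d\leftarrow r\wedge r').\langle d\rangle\\
\text{A5}&\pi(d\leftarrow\mathrm{if}(x,r,x')).\langle d\rangle=\pi(d\leftarrow\mathrm{if}(x,r,x')).\langle d\wedge x\rangle\\[4pt]
\text{I1}&\nu a\ \pi(d\leftarrow(r=a)).\langle d\rangle=\langle0\rangle\\
\text{I2}&\nu a\ \pi(d\leftarrow a).\langle a\rangle=\langle1\rangle\\[4pt]
\text{D}&\delta=\nu av\ \pi(d\leftarrow(v\le r))\,\pi(e\leftarrow(r\le v)).\langle a\oplus e\rangle
\end{array}$$

The axioms have direct readings.

- C1–C4 say that a free choice is determined by its possible results.
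- A1 says that deviations are unilateral.
- A2 and A3 say that other players assume a deviation is not made, while the deviator evaluates it as made.
- A4 merges identical deviations.
- A5 says that the direction of a deviation is irrelevant if the reply is ignored.
- I1 says that every counterfactual reply has some value, and I2 discards choices that fail.
- D says that $a$ is optimal exactly when $k(\neg a)\le v\le k(a)$ for some $v$.

By (1), the two sides of each axiom have the same behaviour. The axioms are therefore sound for $\approx$.

### Substitution

We may compose an axiom with lenses on both sides, with forward and backward wires bypassing it. By Lemma 5, this lets us apply it inside a larger expression as follows.

- Its forward inputs may be any functions of the outer $x$ and the other bound variables.
- Its backward inputs may also depend on the outer $r$ and on its own forward outputs.
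- The rest of the expression must use the axiom's bound variables only through the axiom's outputs. Forward outputs may be used anywhere. Backward outputs may be used in $s$ and in the other $t_i$.

## 4. Proof of Theorem 1

In this section, equality of diagrams means derivable equality, and all sets carried by wires have the form $2^m$. Applying D once to each decision turns any diagram into an expression. From then on we treat $\nu$ and $\pi$ as indivisible and use only the other eleven axioms.

### Choices

**Lemma 7.** If $h:2^m\to Z$ and $h':2^{m'}\to Z$ have the same image, then $\nu c.\langle h(c)\rangle=\nu c'.\langle h'(c')\rangle$.

*Proof.* We first show that $\nu^{\otimes m}$ is invariant under every permutation $\theta$ of $2^m$. Every even permutation of bit strings is a composite of NOT, controlled-NOT and Toffoli gates, with no extra wires [14]. On at least three wires, controlled-NOT is a composite of two Toffoli and two NOT gates. Add three discarded choices by C1. Then $\theta\times\mathrm{id}$ is even, and C2 and C3 absorb its gates one at a time.

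It follows, using C1 again, that $\nu c.\langle h(c)\rangle$ depends only on the distribution $p$ of $h(c)$ for uniform $c$. Call this diagram $\nu[p]$. Every distribution with dyadic probabilities occurs.

Let $h_0,h_1$ have a common domain and distributions $p_0,p_1$. Applying C4 to the bit $a$ in $\mathrm{if}(a,h_1(c),h_0(c))$ gives
$$\nu[\tfrac12p_0+\tfrac12p_1]=\nu[\tfrac34p_0+\tfrac14p_1].\tag{2}$$

Now let $p,q$ be dyadic distributions with the same support. Put $u=(q-p)/N$, where $N$ is a large power of two. For $0\le j<N$, both $p+(j+2)u$ and $p+(j-2)u$ are dyadic distributions. Taking them as $p_0,p_1$ in (2) gives $\nu[p+ju]=\nu[p+(j+1)u]$. Hence $\nu[p]=\nu[q]$. ∎

### Audits

Write $z=(x,c)$. The $i$th *check* of an expression is the pair of functions
$$\big(z\mapsto y(z,e_i),\ \ (z,r)\mapsto t_i(z,e_i,r)\big).$$
We call these its *direction* and its *test*.

**Lemma 8.** An expression is determined, up to derivable equality, by its family of lenses $(\ell_c)$ and its list of checks.

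*Proof.* Apply A1 to each pair $i<j$, in a fixed order. This replaces $d$ everywhere by $\rho(d)$, where $\rho$ is a fixed retraction of $2^n$ onto $\{0,e_1,\dots,e_n\}$.

By A2, replace each $d_i$ by $0$ in $s$ and in every $t_j$ with $j\ne i$. By A3, replace $d_i$ by $1$ in $t_i$. This last step is allowed because it does not change $t_i\wedge d_i$. The resulting expression depends only on the stated data. ∎

Any such data come from an expression. Take $s$ and the tests independent of $d$, and for $d\ne0$ let $y$ follow the direction of the first $i$ with $d_i=1$.

**Lemma 9.** The following changes to the list of checks are derivable.

1. Adding or removing a check whose test is identically $1$.
2. Exchanging two checks $(f,t),(f,t')$ with the single check $(f,t\wedge t')$.
3. Changing the direction of a check $(f,t)$ at values of $z$ where $t(z,-)$ is constant.

*Proof.* Rule 2 is A4.

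For rule 3, use A5. For its input $x$ substitute "$t(z,-)$ is not constant", for $x'$ substitute $t(z,r_0)$ with $r_0$ fixed, and for $r$ substitute $t(z,r)$. The test is unchanged. Wherever it is constant, the direction becomes $y(z,0)$, whatever it was before.

For rule 1, discard the output of I2, then use A4 and I2 again:
$$\langle\rangle=\nu a\,\pi(d\leftarrow a).\langle\rangle=\nu a\,\pi(d\leftarrow a)\,\pi(e\leftarrow1).\langle\rangle=\pi(e\leftarrow1).\langle\rangle.$$
Rule 3 then gives this check any direction. ∎

For checks $(f_i,t_i)$, define the *forbidden set*
$$W(z)=\{(f_i(z),r): 1\le i\le n,\ t_i(z,r)=0\}\subseteq Y\times R.$$
By (1), the behaviour consists of the triples $(x,k,\ell_c)$ for which the graph of $k$ avoids $W(x,c)$.

**Lemma 10.** An expression is determined, up to derivable equality, by $(\ell_c)$ and $W$.

*Proof.* By rule 2, split each check into checks indexed by $y\in Y$, with tests $t_i(z,r)\vee(f_i(z)\ne y)$. By rule 3, give the check indexed by $y$ the constant direction $y$. By rules 1 and 2, merge these into one check for each $y$. Its test is $(y,r)\notin W(z)$. ∎

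### Removing choices that fail

**Lemma 11.**

1. Let $\varphi:C\to2$, and let $\rho:C\to C$ have image $\varphi^{-1}(1)$. Then $\nu c\,\pi(d\leftarrow\varphi(c)).\langle c\rangle=\nu c.\langle\rho(c)\rangle$.
2. Let $\bot=\pi(d\leftarrow0).\langle\rangle$. Then $\bot\otimes E=\bot\otimes E'$ for all expressions $E,E'$ of the same type.

*Proof.* (1) If $\varphi$ is identically $1$, use rule 1 and Lemma 7. Otherwise choose $\rho':C\to C$ with image $\varphi^{-1}(0)$. The maps
$$c\mapsto(\varphi(c),c)\qquad\text{and}\qquad(a,c)\mapsto\big(a,\mathrm{if}(a,\rho c,\rho'c)\big)$$
have the same image. By Lemma 7, the left side of (1) equals $\nu ac\,\pi(d\leftarrow a).\langle\mathrm{if}(a,\rho c,\rho'c)\rangle$. Now I2 sets $a=1$.

(2) By I2 and A4, $\bot\otimes\langle1\rangle=\bot\otimes\nu$. Composing with negation and using C2 gives $\bot\otimes\langle0\rangle=\bot\otimes\nu$ as well.

By C1 and rule 1, we may assume that $E$ and $E'$ have the same binders. There is then an expression with one extra input bit that becomes $E$ on input $0$ and $E'$ on input $1$. In the presence of $\bot$ these two inputs are equal. ∎

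### Normal forms

For a map $h:C\to\Omega$, written $h(c)=(x_c,k_c,\ell_c)$, let $N(h)$ be the expression with lenses $\ell_c$ and checks
$$\big(y,\ (x=x_c)\wedge(r=k_c(y))\big)\qquad(y\in Y).$$
By (1), its behaviour is the image of $h$. The empty behaviour is that of $\bot$ tensored with any lens. So every subset of $\Omega$ is the behaviour of a diagram. With Proposition 6, this proves the second assertion of Theorem 1.

Truth tables identify $\Omega$ with a set of the form $2^m$, and $N(h)$ uses $c$ only through $h(c)$. By Lemma 7, $N(h)$ therefore depends only on the image of $h$. In view of Lemma 11(2) and Proposition 6, the next proposition completes the proof of Theorem 1.

**Proposition 12.** Every expression is derivably equal to some $N(h)$ or to some $\bot\otimes E$.

*Proof.* Let the expression have choices $c\in C$, lenses $\ell_c$ and forbidden sets $W$.

*Step 1: guess the context.* For any direction $f$ and any Boolean function $b(z,r)$, axiom I1 lets us add a fresh choice bit $a$ and the check $(f,\ b(z,r)=a)$. Do this for each bit of $r$ in each constant direction $y\in Y$. Do it also for each bit of $x$. The latter tests ignore $r$, so rules 2 and 3 copy them into every direction.

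The choices now range over triples $c'=(c,x_0,k_0)\in C\times X\times R^Y$. The forbidden set is $W(x,c)\cup V(x,c')$, where
$$V(x,c')=\{(y,r):x\ne x_0\text{ or }r\neq k_0(y)\}.$$

*Step 2: classify the guesses.* Call $c'$ *good* if the graph of $k_0$ avoids $W(x_0,c)$.

If $c'$ is good, then $W(x,c)\subseteq V(x,c')$ for every $x$. So the forbidden set is just $V(x,c')$.

If $c'$ is not good, choose $y(c')$ with $(y(c'),k_0(y(c')))\in W(x_0,c)$. Then the whole of $\{y(c')\}\times R$ is forbidden for every $x$. For $x=x_0$, the set $W$ supplies the one pair missing from $V$. For $x\ne x_0$, the set $V$ is everything.

*Step 3: remove the other guesses.* Let $\varphi$ be the indicator of the good triples, and define $y(c')$ arbitrarily on them. By Step 2, adding the check $(y(c'),\varphi(c'))$ changes no forbidden set. Lemma 10 therefore allows it. By rule 3, this check can be written $\pi(d\leftarrow\varphi(c'))$ with $d$ unused.

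If no triple is good, we have a factor $\bot$. Otherwise Lemma 11(1) removes the check and replaces $c'$ by $\rho(c')$, which ranges over the good triples. The lenses and forbidden sets are now those of $N(h)$, where $h(c')=(x_0,k_0,\ell_c)$ for $\rho(c')=(c,x_0,k_0)$. Apply Lemma 10. ∎

For use in §6, note what we have proved: *expressions with the same behaviour are derivably equal without D, treating $\nu$ and $\pi$ as primitive symbols.*

## 5. Proof of Theorem 2

Expressions may now use $\nu_A$ and $\pi_J$ for arbitrary sets, and formula (1) has one condition for each element of each $J$.

There are three schemas for choice:
$$\text{C}'\qquad\nu_1=\mathrm{id}_I,\qquad\nu_A\otimes\nu_B=\nu_{A\times B},\qquad h\circ\nu_A=\nu_B\quad(h:A\to B\text{ onto}).$$
We keep I2 unchanged. The remaining seven schemas are:

$$\begin{array}{ll}
\text{A1}'&\pi_J(d\leftarrow r)\,\pi_K(e\leftarrow r').\langle d,e\rangle=\pi_{J\sqcup K}(d\leftarrow\mathrm{if}(d\in J,r,r')).\langle d|_J,d|_K\rangle\\
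\text{A2}'&\pi_J(d\leftarrow r).\langle d\mid d\rangle=\pi_J(d\leftarrow r).\langle d\mid0\rangle\\
\text{A3}'&\pi_J(d\leftarrow r).\langle d\rangle=\pi_J(d\leftarrow r\wedge(d\ne0)).\langle d\rangle\\
\text{A4}'&\pi_K(e\leftarrow r_e).\langle h(e)\rangle=\pi_J\big(d\leftarrow\textstyle\bigwedge_{h(e)=d}r_e\big).\langle d\rangle\\
\text{A5}'&\pi_J(d\leftarrow\mathrm{if}(x_d,r,x'_d)).\langle d\rangle=\pi_J(d\leftarrow\mathrm{if}(x_d,r,x'_d)).\langle\mathrm{if}(x_d,d,0)\rangle\\
\text{I1}'&\nu(a\in A^J)\ \pi_J(d\leftarrow(d=0\text{ or }r=a_d)).\langle d\rangle=\langle0\rangle\\
\text{D}'&D_{X,Y}=\nu(\sigma\in Y^X)\,\nu(v\in\mathbb R)\ \pi(d\leftarrow(v\le r))\,\pi_Y(e\leftarrow(r\le v)).\langle\mathrm{if}(e=0,\sigma x,e)\rangle
\end{array}$$

In A1′, $d|_J$ is $d$ if $d\in J$ and $0$ otherwise. In A4′, $h:K\to J$ is any function, extended by $h(0)=0$, and $r\in2^{K_+}$. In A5′, $x,x'\in2^{J_+}$. In I1′, $r\in A$.

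Soundness again follows from (1). For completeness, use D′ to obtain an expression. Use C′ and A1′ to combine its binders into one choice and one audit $\pi_J$. If either is absent, C′ or I1′ supplies it. The steps of §4 now carry over as follows.

- **Lemma 7** follows from C′ by factoring each map through its image.
- **Lemma 8**, with a family of checks indexed by $J$, follows from A2′ and A3′. Schema A1′ joins and separates such families.
- **Lemma 9.** For any $h:K\to J$, schema A4′ exchanges the family $(f_{h(e)},t_e)_{e\in K}$ with $(f_d,\bigwedge_{h(e)=d}t_e)_{d\in J}$. This gives rules 1 and 2 for arbitrarily many checks at once. Schema A5′ gives rule 3 for all checks at once, by the same substitution as before in each coordinate $d$.
- **Lemma 10** takes three steps: split along $J\times Y\to J$, redirect, and merge along $J\times Y\to Y$.
- **Lemma 11** has the same proof. It uses only I2, Lemma 7 and rules 1 and 2.
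- **Proposition 12.** In Step 1, use I1′ twice, with $(J,A)=(Y,R)$ and $(J,A)=(\{1\},X)$. Steps 2 and 3 are unchanged.

Each of these uses finitely many instances of the schemas, so derivations are finite. Finally, $N(h)$ needs one choice and one audit $\pi_Y$, hence four decisions, and $\bot$ needs three. ∎

## 6. Proof of Theorem 3

### (a) Boundedly many players do not suffice

Suppose each side of each axiom has at most $m$ decisions.

Call a self-map $F$ of a product *loopless* if its $i$th component does not depend on the $i$th coordinate. In a closed diagram, the context of each decision is determined by the other players' strategies. So if the best-response relation is a function, it is loopless. Conversely, every loopless $F:2^n\to2^n$ is the best-response function of a closed Boolean diagram $\Gamma_F$, in which player $i$ receives the payoff $(\sigma_i=F_i(\sigma))$. Two such diagrams are isomorphic exactly when their maps are conjugate.

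Call $F$ *generic* if, for every set $J$ of at most $m$ coordinates, every loopless map on $2^J$ is obtained from $F$ by fixing the other coordinates and projecting to $J$.

There are $2^{n2^{n-1}}$ loopless maps. For a uniformly random one and fixed $J$, the restrictions just described are independent and uniform. With $M=2^{m2^{m-1}}$, the probability of not being generic is therefore at most
$$(n+1)^mM(1-1/M)^{2^{n-m}},$$
which tends to $0$.

**Claim.** Ignore decisions with only one strategy. If $F$ is generic, every diagram derivable from $\Gamma_F$ has $n$ binary decisions, and its best-response function is $F$ up to permuting and flipping bits.

These symmetries preserve genericity, so it suffices to consider one step. The step replaces a set $J$ of at most $m$ decisions by new decisions with strategy sets $A_j$, through a bijection $2^J\cong\prod_jA_j$. By genericity, every loopless map $\Phi$ on $2^J$ is also loopless in the new coordinates.

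Let $p:2^J\to A_j$ be a new coordinate with $|A_j|>1$. Choose $u\neq v$ that agree in all the other new coordinates. Then $p(\Phi u)=p(\Phi v)$ for every loopless $\Phi$. Choose an old coordinate $i$ with $u_i\ne v_i$. Given any $u',v'$ with $u'_i=v'_i$, some loopless $\Phi$ sends $u,v$ to $u',v'$: make $\Phi_i$ constant, and let the other components depend only on bit $i$.

Hence $p$ depends only on bit $i$, and is a relabelling of that bit. The new coordinates jointly form a bijection, so each old bit occurs exactly once. This proves the claim.

There are at most $8^N$ conjugacy classes of self-maps of an $N$-element set. Indeed, such a map is a collection of cycles of rooted trees. Listing the trees cycle by cycle gives one of at most $4^N$ plane forests, and there are at most $2^N$ ways to mark where the cycles begin.

If the axioms were complete, each conjugacy class would contain at most $n!\,2^n$ generic maps. For large $n$ this would give
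$$\tfrac12\,2^{n2^{n-1}}\le n!\,2^n\,8^{2^n},$$
which is false. ∎

### (b) Extra open games do not help

We adapt Toffoli's parity argument for reversible circuits [17]. Let $\tau$ be a transposition of the set $2^n$. Then
$$\tau\circ\nu^{\otimes n}\cong\nu^{\otimes n}.$$
The only isomorphism is $\tau$ itself, because the output determines the profile.

Suppose a fixed finite set of valid equations derives this for every $n$. Choose $b\geq2$ that bounds the sizes of all finite profile sets belonging to sides of these equations or to generators occurring in them. Take $n$ with $2^n>b^2$.

Every diagram in the derivation has $2^n$ profiles. So each node, and each replaced subdiagram, has a number of profiles that is a power of two and at most $b$.

Fix an order on the profiles of each generator. An enumeration of the nodes of a diagram then orders its profiles lexicographically. Exchanging two adjacent nodes in the enumeration permutes a factor of size at most $b^2$. The complementary factor has even size, so the resulting permutation of all profiles is even. The parity of an isomorphism between two diagrams is therefore independent of the enumerations.

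For a derivation step, enumerate the nodes being replaced first. The induced isomorphism has the form $\theta\times\mathrm{id}$, with the identity acting on a set of even size. So it is even. The whole derivation induces an even isomorphism, whereas $\tau$ is odd. ∎

### (c) A finite calculus for isomorphism

Add four primitive symbols to the Boolean language: $\nu$, $\pi$, $\beta:I\to(2^2,1)$ and $\eta:I\to I$. In this calculus $\nu$ and $\pi$ are not abbreviations and contribute no strategies. The binder $\beta(a,a')$ supplies one bit $a$ of the current profile and the corresponding bit $a'$ of a proposed best response.

The axioms are the lens axioms, the equations of §3 other than D, and the following five:

$$\begin{array}{ll}
\text{S1}&\beta(a,a').\langle\neg a,\neg a'\rangle=\beta\\
\text{S2}&(\mathrm{Tof}\times\mathrm{Tof})\circ\beta^{\otimes3}=\beta^{\otimes3}\\
\text{S3}&\eta\otimes\beta(a,a').\langle\rangle=\langle\rangle\\
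\text{S4}&(\mathrm{fr}\otimes\mathrm{fr})\circ\beta=\beta,\quad\text{where }\mathrm{fr}=\nu b\ \pi(d\leftarrow(x=b)).\langle b\rangle\\
\text{S5}&\delta=\beta(a,a')\,\nu v\ \pi(d\leftarrow(v\le r))\,\pi(e\leftarrow(r\le v)).\langle\mathrm{if}(d,a',\mathrm{if}(e,\neg a',a))\rangle
\end{array}$$

In S2, one Toffoli gate (the map in C3) acts on the unprimed bits and one on the primed bits.

**Soundness.** Given a diagram $G$, expand its decisions by S5, and suppose it then has $n$ copies of $\beta$. For $\sigma,\sigma'\in2^n$, replace the $i$th $\beta$ by the constant $(\sigma_i,\sigma'_i)$ and delete every $\eta$. Let $M^G_{\sigma\sigma'}$ be the behaviour of the result, given by (1).

Consider what a derivation step does to this matrix.

- S1 and S2 permute its rows and columns simultaneously.
- S3 adds or removes an index bit on which the entries do not depend.
- All other axioms leave it unchanged.

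Every step also preserves $n$ minus the number of copies of $\eta$. So if Boolean diagrams $G,H$ are derivably equal, their matrices have the same size, and become isomorphic after adding equally many unused bits.

The unused bits can be cancelled. Call two indices *twins* if they have equal rows and equal columns. A matrix is determined up to isomorphism by its quotient on twin classes, weighted by the sizes of those classes. An unused bit only doubles every weight. Hence $M^G$ and $M^H$ are isomorphic.

For a Boolean diagram, we have
$$M^G_{\sigma\sigma'}=\{(x,k,G_\sigma):(\sigma,\sigma')\in B_G(x,k)\}.\tag{3}$$
This is clear for lenses, holds for $\delta$ by (1), and is preserved by composition and tensor. Every profile has a best response, since the action sets are finite. So $M^G$ determines every $G_\sigma$ as well as $B_G$, and $G\cong H$.

**Completeness.** Let $\theta:2^n\to2^n$ be an isomorphism from $G$ to $H$. By S5 and S4,
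$$G=\widehat G\circ(\beta^{\otimes n}\otimes\mathrm{id}),$$
where $\widehat G$ is built from lenses, $\nu$ and $\pi$, and first passes each of its $2n$ new inputs through $\mathrm{fr}$.

The behaviour of $\mathrm{fr}$ at input $x$ consists of the constant lens with value $x$. So the behaviour of $\widehat G$ consists of the triples
$$\big((\sigma,\sigma',x),\ k,\ \ell\circ(\mathrm{discard}\otimes\mathrm{id})\big)\quad\text{with }(x,k,\ell)\in M^G_{\sigma\sigma'}.$$
By (3), $\widehat G$ and $\widehat H\circ((\theta\times\theta)\otimes\mathrm{id})$ have the same behaviour. They are derivably equal by §4.

Finally, the first paragraph of the proof of Lemma 7 gives $(\theta\times\theta)\circ\beta^{\otimes n}=\beta^{\otimes n}$, with S1, S2, S3 in place of C2, C3, C1. Hence $G=H$ is derivable.

**The schematic version.** Take the schemas of §5 other than D′, with $\nu_A$ and $\pi_J$ primitive, and add symbols $\beta_A:I\to(A^2,1)$. Impose
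$$\beta_1=\mathrm{id},\qquad\beta_A\otimes\beta_B=\beta_{A\times B},\qquad(\theta\times\theta)\circ\beta_A=\beta_B\quad(\theta:A\to B\text{ bijective}),$$
together with S4 for $b\in A$, and
$$D_{X,Y}=\beta_{Y^X}(\sigma,\sigma')\,\nu(v\in\mathbb R)\ \pi(d\leftarrow(v\le r))\,\pi_Y(e\leftarrow(r\le v)).\langle\mathrm{if}(d,\sigma'x,\mathrm{if}(e=0,\sigma x,e))\rangle.$$
Every step now preserves the matrix up to isomorphism, and (3) still holds. For finite action sets best responses exist, which gives soundness. Completeness follows as above, using §5 in place of §4. Invariance under $\theta$ is now an axiom. ∎

## 7. Proof of Theorem 4

### Mixed semantics

A *Bayesian diagram* (cf. [3]) is built from lenses between finite sets, chance moves $I\to(A,1)$ with arbitrary real distributions, and decisions $I\to(A,U)$. Here $A$ is finite and $U\subset\mathbb R$ is a finite set of payoffs. A decision with an observation is obtained by taking $A=Y^X$ and evaluating. The *constants* of a diagram are its probabilities and payoff values.

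By Lemma 5, such a diagram is given by an output $y=f(x,a)$, a returned value $s=g(x,a,r)$ and payoffs $u_i(x,a,r)$, where $a$ lists the moves of all players and of chance. In particular, a diagram $I\to(Z,1)$ is a finite normal-form game with an output in $Z$.

We write $G\approx_{\rm mix}H$ if, in every Bayesian environment of type $I\to(Z,1)$, they give the same set of output distributions of mixed Nash equilibria.

The idea of the proof is that finitely many valid equations remain valid over a field too small for Nash's theorem. It is known that equilibria can require algebraic numbers of high degree; see Bubelis [4] and Datta [7].

Let $K\subseteq\mathbb R$ be a field containing the constants of $G$. A *$K$-context* $w=(\mu,\kappa)$ consists of a distribution $\mu$ on $X$ and distributions $\kappa(x,y)$ on $R$, all with probabilities in $K$.

A mixed profile $q$ is an *equilibrium in $w$* if no player gains by a pure deviation, when $x\sim\mu$ is independent of $a$ and $r\sim\kappa(x,f(x,a))$. The profile also defines a stochastic kernel
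$$\lambda_q(y,s\mid x,r)=\Pr_a[\,f(x,a)=y,\ g(x,a,r)=s\,].$$
Let $[\![G]\!]_K$ be the set of pairs $(w,\lambda_q)$, where $w$ is a $K$-context and $q$ is an equilibrium in $w$ with probabilities in $K$.

**Lemma 13.** If $G\approx_{\rm mix}H$, then $[\![G]\!]_{\mathbb R}=[\![H]\!]_{\mathbb R}$.

*Proof.* Fix a context $w$ and a stochastic kernel $\lambda$. Build an environment with one player, whose action is the output. Her actions are $0$ and all tuples $(x,r,y,s)$.

At action $0$, chance supplies the hole with the context $w$, and she receives $0$. At action $(x,r,y,s)$, the hole gets input $x$ and answer $r$. She then receives the indicator that its outputs are $(y,s)$, minus $\lambda(y,s\mid x,r)$.

There is an equilibrium whose output is surely $0$ exactly when the game in the hole has an equilibrium $q$ in $w$ with $\lambda_q\le\lambda$ entrywise. Both kernels are stochastic, so this means $\lambda_q=\lambda$. ∎

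**Lemma 14.** Let $[\![G]\!]_K=[\![H]\!]_K$, and let $T$ be a closed environment with constants in $K$. Then $T[G]$ has an equilibrium with probabilities in $K$ if and only if $T[H]$ does.

*Proof.* Let $b$ list the moves in $T$. The hole receives an input $x(b)$ and an answer $r(b,y)$, and the players of $T$ have payoffs $v_j(b,y,s)$.

A $K$-valued profile for $T$ determines a $K$-context $w$, by conditioning on $x(b)$. We choose $\kappa$ arbitrarily where $\mu(x)=0$. The players in the hole are optimising exactly when their profile $q$ is an equilibrium in $w$.

At any $b$, player $j$ of $T$ has expected payoff
$$\sum_{y,s}\lambda_q\big(y,s\mid x(b),r(b,y)\big)\,v_j(b,y,s).$$
This depends on $q$ only through $\lambda_q$. So an equilibrium of $T[G]$ becomes one of $T[H]$ when $q$ is replaced by an equilibrium of $H$ in $w$ with the same kernel. The converse is symmetric. ∎

### A family of valid equations

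For an odd prime $p$, let $\Gamma_p$ be the closed Boolean diagram with players $a_1,\dots,a_p,b_1,\dots,b_p$ and the following payoffs, which are arithmetic gadgets in the style of [6].

- Player $a_i$ receives $(a_i\ne b_i)$.
- Player $b_1$ receives $(b_1=a_1\wedge\dots\wedge a_p)$.
- For $i\ge2$, player $b_i$ receives $\mathrm{if}(b_i,a_i,a_1)$.

In an equilibrium, let $\alpha_i=\Pr[a_i=1]$. If $\alpha_i>\alpha_1$, then $b_i=1$ surely, so $\alpha_i=0$, a contradiction. If $\alpha_i<\alpha_1$, then $b_i=0$ surely, so $\alpha_i=1$, again a contradiction. Thus all $\alpha_i$ have a common value $\alpha$.

In the same way, $\alpha^p>\frac12$ forces $\alpha=0$, and $\alpha^p<\frac12$ forces $\alpha=1$. So every equilibrium has $\alpha=2^{-1/p}$.

By Nash's theorem $\Gamma_p$ has an equilibrium. Being closed, it does not interact with any environment. Therefore
$$\Gamma_p\approx_{\rm mix}\mathrm{id}_I.\tag{4}$$

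### No finite set derives them all

Let $\mathcal E$ be a finite set of valid equations. Let $F\subseteq\mathbb R$ be the field generated by their constants.

The assertion that $[\![G]\!]_K=[\![H]\!]_K$ for every equation $G=H$ in $\mathcal E$ is a first-order sentence $\psi$ about the ordered field $K$, with parameters in $F$. By Lemma 13 it holds in $\mathbb R$. By Tarski's quantifier elimination [15], it holds in every real closed ordered extension of $F$.

By compactness, $\psi$ follows from finitely many of the axioms for such extensions. So there is an $N\ge2$ such that $\psi$ holds in every ordered extension of $F$ in which positive elements are squares and polynomials of odd degree at most $N$ have roots.

Let $K$ be the union of all subfields of $\mathbb R$ that are reached from $F$ by a finite tower of extensions of degree at most $N$. The compositum of two such towers is another, so $K$ is a field. It contains all real roots of its nonzero polynomials of degree at most $N$. Hence $K$ satisfies $\psi$. Moreover, the degree over $F$ of any element of $K$ has no prime factor greater than $N$.

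Since $F$ is finitely generated, its algebraic numbers form a finite extension of $\mathbb Q$. So we can choose a prime $p>N$ with $2^{1/p}\notin F$. Then $t^p-2$ has no root in $F$, and is therefore irreducible over $F$, because $p$ is prime. Hence $2^{-1/p}\notin K$, and $\Gamma_p$ has no equilibrium with probabilities in $K$.

The empty diagram $\mathrm{id}_I$ does have such an equilibrium. Every diagram derivable from it using $\mathcal E$ and the lens axioms has its constants in $F$. By Lemma 14, every such diagram also has an equilibrium with probabilities in $K$. So (4) is not derivable. ∎
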